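\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tp}{\mathbb{TP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{The Fourteen Pencils of Tropical Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical conics through four general points form a trivalent tree
with six leaves. By a theorem of Richter-Gebert, Sturmfels and Theobald,
the trees that occur are the $14$ planar ones. We give a short elementary
proof which needs no enumeration of cases. Planarity comes from adding
two inequalities, and every planar tree is built one leaf at a time.
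\end{abstract}

\maketitle

\section{Introduction}

Over the tropical semiring $(\rr,\min,+)$, as over a field, passing through
a point is a linear condition on the coefficients of a curve. The conics
through four general points therefore form a line. Tropical lines are trees
of many different shapes, and one may ask which shapes arise in this way.

Let $\tp^{n-1}=\rr^n/\rr(1,\ldots,1)$. We identify the plane $\tp^2$ with
$\rr^2$ by setting $z=0$, and the monomial $x^iy^jz^k$ with the point
$(i,j)$. Fix a \emph{support} $\cA=\{a_1,\ldots,a_n\}\subset\zz^2$ with
$n\ge3$. For conics, $\cA$ consists of the six points
\begin{equation}\label{eq:order}
 x^2,\ xy,\ y^2,\ yz,\ z^2,\ zx,
\end{equation}
which lie in this cyclic order on the boundary of a triangle.
A \emph{curve} with support $\cA$ is given by its coefficient vector
$c\in\tp^{n-1}$. For $P\in\rr^2$ we put
\[
 S(c,P)\ =\ \{\,i \,:\, c_i+a_i\cdot P \text{ is minimal}\,\}.
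\]
The curve \emph{passes through} $P$ if $|S(c,P)|\ge2$. We write $L(\cP)$
for the set of curves that pass through all points of a finite
configuration $\cP$.

A configuration $\cP$ of $n-2$ points gives an $(n-2)\times n$-matrix with
rows $(a_1\cdot P,\ldots,a_n\cdot P)$. A \emph{matching} is an injective map
from rows to columns, and its \emph{cost} is the sum of the selected entries.
The \emph{tropical minor} $p_{ij}$ is the least cost of a matching that
misses the columns $i$ and $j$. We call $\cP$ \emph{general} if all these
minors are tropically non-singular, that is, if each $p_{ij}$ is attained by
only one matching.

A \emph{tropical line} in $\tp^{n-1}$ is an embedded tree made of finitely
many segments and of $n$ half rays, called the \emph{leaves} $1,\ldots,n$,
which obeys the following rule:
\begin{equation}\label{eq:rule}
 \text{an oriented edge has direction } e_I=\textstyle\sum_{i\in I}e_i,
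 \text{ where $I$ is the set of leaves ahead.}
\end{equation}
This is the balancing condition of \cite[Example 3.8]{RST}, summed over the
vertices ahead. Each edge divides the leaves into two parts. We call this
partition its \emph{split}.

A trivalent tree $\Gamma$ with leaves labeled by $\cA$ is \emph{realizable}
if, for some general configuration $\cP$, the \emph{pencil} $L(\cP)$ is a
tropical line of type $\Gamma$. Our subject is the following result of
Richter-Gebert, Sturmfels and Theobald
\cite[Theorem 6.1 and Corollary 6.2]{RST}.

\begin{thm}\label{th:main}
A trivalent tree with leaves \eqref{eq:order} is realizable if and only if
it is \emph{planar}, meaning that it can be drawn without crossings in a
disc with its leaves on the boundary in the cyclic order \eqref{eq:order}.
Thus $14$ of the $105$ trivalent trees are realizable, namely twelve
caterpillars and two snowflakes.
\end{thm}

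Here a tree with six leaves is a \emph{snowflake} if one of its vertices is
adjacent to no leaf, and a \emph{caterpillar} otherwise. Note that a tree is
planar if and only if each of its splits consists of two cyclic intervals.
To draw a tree with this property, root it at a leaf and arrange the
branches at each vertex in the order of their intervals.

Section 2 shows that realizable trees are planar, and Section 3 shows the
converse. These two sections are the entire proof of Theorem~\ref{th:main},
and they quote nothing but the Jordan curve theorem. The remaining sections
are supplements. In Section 4 we give a short proof that the pencil of
every general configuration is a trivalent line, so that
Theorem~\ref{th:main} accounts for all general quadruples. Section 5 deals
with other supports.

In \cite{RST}, planarity is deduced from a compatibility theorem for
arbitrary supports \cite[Theorem 6.3]{RST}. Its proof is an induction that
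rests on an omitted case analysis and an unproved lemma. We shall see in
Example~\ref{ex:counter} that the compatibility theorem can fail when the
support has an interior point. The converse is obtained in \cite{RST} by
checking the $14$ trees. The closest later work is by Cools \cite{Cools},
who quotes compatibility from \cite{RST} and proves that every compatible
trivalent tree is realizable. He uses a description of the base points of a
pencil, a lemma on three-colored triangles in triangulations, and a study of
certain bipartite graphs. His theorem covers more supports than ours. Our
construction shares with his the feature that each vertex of the tree comes
from one point, but it needs none of these tools. For conics through three
points see \cite{BS}.

Two of our devices are borrowed. The graph in Section 2 is modeled on
Mikhalkin's graph of marked edges in a Newton subdivision \cite[\S4]{Mik1};
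compare also the linkage trees in \cite{SZ} and \cite[\S5]{RST}. The way a
leaf is attached in Section 3 is a tropical modification in the sense of
\cite{Mik2}.

\section{Planarity of realizable trees}

The split of an edge of a pencil can be read off from a single curve on
that edge. In the next lemma the support is arbitrary, and $\cP$ need not
be general.

\begin{lemma}\label{le:split}
Suppose that $L(\cP)$ is a tropical line with a split $I|J$. Then there is
a graph $G$ on $\{1,\ldots,n\}$ with connected components $I$ and $J$ such
that the segments $[a_i,a_{i'}]$ and $[a_j,a_{j'}]$ are disjoint for all
edges $\{i,i'\}\subset I$ and $\{j,j'\}\subset J$ of $G$.
\end{lemma}

\begin{proof}
Along the edge with split $I|J$, the differences $c_i-c_j$ with $i\in I$ and
$j\in J$ are strictly monotone. Hence we can pick $c$ in the interior of
this edge such that none of the sets $S(c,P)$, $P\in\cP$, meets both $I$ and
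$J$. Join two indices in $G$ if they lie together in one of these sets.

Let $K$ be a component of $G$. It is contained in $I$ or in $J$. Each
$S(c,P)$ is contained in $K$ or disjoint from $K$, so
$S(c+\epsilon e_K,P)=S(c,P)$ for small $\epsilon$. Thus $c+\epsilon e_K$
lies in $L(\cP)$. Near $c$ this set is a segment parallel to $e_I$, and
therefore $K=I$ or $K=J$.

Now let $i,i'\in S(c,P)\subset I$ and $j,j'\in S(c,Q)\subset J$. Adding the
inequalities
\[
 c_i+a_i\cdot P\,<\,c_j+a_j\cdot P
 \qquad\text{and}\qquad
 c_j+a_j\cdot Q\,<\,c_i+a_i\cdot Q
\]
gives $a_i\cdot(P-Q)<a_j\cdot(P-Q)$. We may replace $i$ by $i'$, or $j$ by
$j'$, or both. So the linear form $P-Q$ strictly separates the two segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, ``only if'']
Suppose that a split $I|J$ of a realizable tree does not consist of two
cyclic intervals. Then there are $i,i'\in I$ and $j,j'\in J$ such that
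$a_i,a_j,a_{i'},a_{j'}$ lie in this cyclic order on the boundary of
$\mathrm{conv}(\cA)$. By Lemma~\ref{le:split}, the polygon
$\mathrm{conv}(\cA)$ contains disjoint polygonal paths from $a_i$ to
$a_{i'}$ and from $a_j$ to $a_{j'}$. This contradicts the Jordan curve
theorem.
\end{proof}

\section{Inductive construction of pencils}

We next add one monomial to the support and one distant point to the
configuration. The only effect on the pencil is that it acquires a new leaf.

\begin{lemma}\label{le:leaf}
Let $\Gamma$ be realizable for $\cA$, and let $a_0\in\zz^2$ be strictly
separated from $a_3,\ldots,a_n$ by the line through $a_1$ and $a_2$. Form
$\Gamma^+$ by attaching a leaf $0$ to the interior of any edge on the path
from leaf $1$ to leaf $2$, the two half rays included. Then $\Gamma^+$ is
realizable for $\cA\cup\{a_0\}$.
\end{lemma}

\begin{proof}
Let $L=L(\cP)$ realize $\Gamma$, and let $q\in\rr^n$ represent an interior
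point of the given edge. Since $q_1-q_2$ varies along this edge, we can
assume that
\begin{equation}\label{eq:avoid}
 p_{1m}-q_1\ \ne\ p_{2m}-q_2\qquad\text{for all } m\ge3 .
\end{equation}
We represent each point of $L$ by the vector $c\in\rr^n$ obtained by walking
to it from $q$ and adding to $q$ the steps $te_I$, $t>0$, prescribed by
\eqref{eq:rule}. On such a walk, one of the leaves $1,2$ is ahead at the
start and the other is never ahead. Hence
\begin{equation}\label{eq:normal}
 c\ge q,\quad\text{and for $c\ne q$ exactly one of $c_1-q_1$ and
 $c_2-q_2$ is zero.}
\end{equation}

\emph{The new point.}
Take $Q$ on the line $(a_2-a_1)\cdot Q=q_1-q_2$, and put
$b_m=(a_m-a_1)\cdot Q-q_1$ for $0\le m\le n$. This is the row of $Q$, up to
an irrelevant additive constant. Move $Q$ to infinity along its line, which
is perpendicular to $a_2-a_1$. By the separation hypothesis, one of the two
directions gives
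\begin{equation}\label{eq:far}
 b_0\to-\infty,\qquad b_1=-q_1,\qquad b_2=-q_2,\qquad
 b_m\to+\infty\quad\text{for } m\ge3 .
\end{equation}
We show that $\cP\cup\{Q\}$ realizes $\Gamma^+$ once $Q$ is far enough out.

\emph{The new pencil.}
By \eqref{eq:far} we may assume that $b_m-b_0>(a_m-a_0)\cdot P$ for all
$m\ge1$ and $P\in\cP$, and that $q_m+b_m>0$ for all $m\ge3$.
If a curve $(c_0,c)$ passes through $Q$, then $c_0+b_0\ge c_m+b_m$ for some
$m\ge1$. This implies $c_0+a_0\cdot P>c_m+a_m\cdot P$ for all $P\in\cP$.
So the new term is minimal at no point of $\cP$, and the curve passes
through $\cP$ if and only if $c\in L$.

It remains to decide which curves $(c_0,c)$ with $c\in L$ pass through $Q$.
By \eqref{eq:normal}, the minimum of $c_m+b_m$ over $m\ge1$ is zero. It is
attained twice if $c=q$ and once otherwise. Hence the new pencil equals
\[
 \{\,(-b_0,c)\,:\,c\in L\,\}\ \cup\ \{\,(c_0,q)\,:\,c_0\ge-b_0\,\}.
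\]
This is a copy of $L$ with a half ray in direction $e_0$ attached at $q$.
The edges of $L$, oriented away from $q$, keep both their directions and
their sets of leaves ahead. So \eqref{eq:rule} holds, and the new pencil is
a tropical line of type $\Gamma^+$.

\emph{Generality.}
Delete two columns of the new matrix, and consider a cheapest matching in
what remains. The old rows do not depend on $Q$. So \eqref{eq:far} forces
row $Q$ to use column $0$ if that column is present, and column $1$ or $2$
if it is not. This leaves a choice only when the deleted columns are $0$ and
some $m\ge3$. In that case the least costs for the two options are the two
sides of \eqref{eq:avoid}, which differ. Thus the column of $Q$ is always
determined. The rest of the matching is then determined because $\cP$ is
general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, ``if'']
Let $\Gamma$ be planar. Removing the leaves $x^2,y^2,z^2$ gives the tripod
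with leaves $xy,yz,zx$. The tripod is realized by the origin, whose pencil
consists of the vectors in $\tp^2$ with a repeated minimum.

We put the three leaves back one at a time. All intermediate trees are
planar. The leaf $x^2$ must be attached to the path between its cyclic
neighbors $xy$ and $zx$. Otherwise an edge would separate these two from
$x^2$ and a fourth leaf, and its split would not consist of intervals.
Moreover, $xy$ and $zx$ have degree $1$ in $x$, while $x^2$ has degree $2$
and the other monomials have degree $0$. So Lemma~\ref{le:leaf} applies.
The same holds for $y^2$ and $z^2$, and hence $\Gamma$ is realizable.

Finally, the planar trivalent trees are dual to the $14$ triangulations of a
hexagon. The snowflakes come from the two triangulations with an inner
triangle.
\end{proof}

\begin{ex}
In homogeneous coordinates, our construction produces the points
\[
 (0,0,0),\qquad(-N_1,0,s_1),\qquad(s_2,-N_2,0),\qquad(0,s_3,-N_3).
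\]
The numbers $s_1,N_1,s_2,N_2,s_3,N_3$ are chosen in this order, each $s_i$
outside a finite set and each $N_i$ large. The leaf $x^2$ branches off the
tripod at distance $|s_1|$ from the center, on the leg $xy$ if $s_1>0$ and
on the leg $zx$ if $s_1<0$. The rules for $y^2$ and $z^2$ follow by cyclic
symmetry. If $s_1,s_2,s_3$ have the same sign, then each leg receives one
leaf, and we get the two snowflakes. For each of the other six sign
patterns, two leaves share a leg and can appear on it in either order. These
are the twelve caterpillars.
\end{ex}

\section{General configurations and Cramer's rule}

The proof of Theorem~\ref{th:main} is complete. It did not use the fact that
the pencil of a general configuration is always a tropical line. In
\cite[Theorem 5.3]{RST} that fact is derived from the theory of matching
fields \cite{SZ}. We include a direct argument based on the standard
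technique of alternating paths; see \cite[\S5.2]{Murota} and \cite{AGG} for
related results.

We use the description of lines by Pl\"ucker coordinates
\cite[\S\S3, 4, 6]{SS}. Suppose that $p\in\rr^{\binom n2}$ and that, for all
distinct $i,j,k,l$, the minimum of
\begin{equation}\label{eq:sums}
 p_{ij}+p_{kl},\qquad p_{ik}+p_{jl},\qquad p_{il}+p_{jk}
\end{equation}
is attained exactly twice. Let $L_p$ be the set of all $c$ such that
$\min\{c_i+p_{jk},\,c_j+p_{ik},\,c_k+p_{ij}\}$ is attained at least twice
for all distinct $i,j,k$. Then $L_p$ is a trivalent tropical line.

\begin{prop}\label{pr:cramer}
If $\cP$ is general, then $L(\cP)$ is a trivalent tropical line. It equals
$L_p$, where $p$ is the vector of tropical minors.
\end{prop}

\begin{proof}
Let $M_{ij}$ be the cheapest matching that misses $i$ and $j$, regarded as a
bipartite graph. The symmetric difference $M_{ij}\triangle M_{kl}$ consists
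of cycles and of two alternating paths, each leading from $\{i,j\}$ to
$\{k,l\}$. Say that one path joins $i$ to $k$. Exchanging the edges on this
path produces matchings that miss $\{j,k\}$ and $\{i,l\}$. Hence
$p_{ij}+p_{kl}\ge p_{jk}+p_{il}$, and equality forces
$M_{ij}\triangle M_{kl}=M_{jk}\triangle M_{il}$. By symmetry, no sum in
\eqref{eq:sums} is the unique minimum. If all three sums were equal, then
each of the three symmetric differences would equal another, so all three
would coincide. But no path of $M_{ik}\triangle M_{jl}$ joins $i$ to $k$.
Thus $L_p$ is a trivalent line.

Now fix $c$. Add $c_m$ to column $m$ for each $m$, and subtract from each
row its minimum. This reduces the claim that
$c\in L(\cP)\Leftrightarrow c\in L_p$ to the following: every row has at
least two zeros if and only if $\min\{p_{jk},p_{ik},p_{ij}\}$ is attained at
least twice for all distinct $i,j,k$.

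Suppose that every row has at least two zeros. For each row $r$, draw an
arrow from the column $M_{jk}(r)$ to another column in which $r$ has a zero.
Moving rows along their arrows does not increase the cost. Since $M_{jk}$ is
unique, the arrows form no directed cycle. So the arrows lead from $i$ to
$j$ or to $k$. Moving the rows along this path shows that $p_{ik}\le p_{jk}$
or $p_{ij}\le p_{jk}$. By symmetry, none of the three numbers is the unique
minimum.

Suppose instead that some row has its only zero in column $i$. Any matching
that misses $i$ becomes cheaper when this row is moved to $i$. So if
$p_{jk}$ is the smallest of all minors, then $i\notin\{j,k\}$ and
$p_{jk}<\min\{p_{ij},p_{ik}\}$.
\end{proof}

\section{Curves with other supports}

Our two lemmas apply equally well to any support without interior points.

\begin{cor}
Suppose that $\mathrm{conv}(\cA)$ is two-dimensional and that $\cA$ lies on
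its boundary. Then a trivalent tree is realizable if and only if it is
planar with respect to the cyclic order of $\cA$.
\end{cor}

\begin{proof}
The argument in Section 2 needs no change. For the converse we use induction
on $n$, starting from the tripod. If $n\ge4$, then the polygon has a vertex
whose removal from $\cA$ leaves a non-collinear set. Indeed, any vertex will
do unless the polygon is a triangle, in which case we take an endpoint of a
side that contains a third point of $\cA$. The chord joining the two cyclic
neighbors of this vertex is not contained in the boundary, so its line
strictly separates the vertex from all other points of $\cA$. Now apply
Lemma~\ref{le:leaf} as in Section 3.
\end{proof}

The compatibility theorem \cite[Theorem 6.3]{RST} makes the following
assertion for every support. If an edge of the pencil of a general
configuration separates the leaves $i,j$ from the leaves $k,l$, then
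$[a_i,a_j]$ or $[a_k,a_l]$ is an edge of $\mathrm{conv}(a_i,a_j,a_k,a_l)$.
Lemma~\ref{le:split} yields only disjoint paths, and one of these paths may
wind around an endpoint of the other. This does happen.

\begin{ex}\label{ex:counter}
Let $a_1,\ldots,a_5$ be the points $(0,0),(1,1),(1,0),(0,1),(2,2)$, and let
$\cP=\{(0,0),(-5,3),(4,-7)\}$. The matrix is
\[
 \begin{pmatrix}
 0&0&0&0&0\\
 0&-2&-5&3&-4\\
 0&-3&4&-7&-6
 \end{pmatrix}.
\]
Its ten maximal minors are tropically non-singular, so $L(\cP)$ is a
trivalent line by Proposition~\ref{pr:cramer}. For $c=(0,0,2,2,1)$ the three
sets $S(c,P)$ are $\{1,2\}$, $\{3,5\}$ and $\{4,5\}$. Hence
$c+\epsilon(e_1+e_2)$ lies in $L(\cP)$ for small $\epsilon$, and the pencil
has the split $12|345$. However, $[a_1,a_2]$ and $[a_3,a_4]$ are the two
diagonals of the unit square. So compatibility fails for this support, and
Lemma~\ref{le:split} can serve as its replacement.
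\end{ex}

\end{document}
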